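\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\def\r{{\bm r}}
\def\R{{\bm R}}
\def\J{{\bm J}}
\def\D{{\bm D}}
\def\A{{\bm A}}
\def\W{{\bm W}}
\def\Z{{\bm Z}}
\def\bO{{\bm O}}
\def\nab{{\bm\nabla}}
\def\cL{{\cal L}}
\def\hep{{\hat\epsilon}}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}

\begin{document}

\title{Thermal Hall Conductivity of Interacting Electrons in a Quantizing
Magnetic Field from the Equation of State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Halperin, and Ruzin expressed three of the four thermoelectric
coefficients of a clean interacting two-dimensional electron gas through its
density and its entropy density $s$. We treat the fourth, which gives the heat
current driven by a temperature gradient. We show that its Hall part is
$(c/eB)T^2\int_{-\infty}^{\mu}(\partial s/\partial T)\,d\mu'$ plus a remainder.
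For short-range interactions of any strength, and any finite number of coupled
Landau levels, both the remainder and the longitudinal thermal conductivity
vanish to all orders in the density. We prove this as a non-perturbative bound,
in which the time cutoff of the Kubo formula may be an arbitrarily high inverse
power of the density. All four coefficients are then second derivatives of one
thermodynamic potential. At any filling and fixed cutoff, the same formula gives
the first three orders of the high-temperature expansion. A sum rule shows that
it fails at the next order.
\end{abstract}

\maketitle

\section{INTRODUCTION}

For non-interacting electrons in a quantizing magnetic field, without disorder,
all the thermoelectric coefficients can be found from equilibrium
properties~\cite{obr,smrcka,oji}. Cooper, Halperin, and Ruzin (CHR)~\cite{chr}
showed that much of this survives interactions. They wrote the transport currents
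of particles and heat as
\begin{equation}
\J_{\rm tr}=-\hat N^{(1)}\nab\xi-\hat N^{(2)}\frac{\nab T}{T},\qquad
\J^Q_{\rm tr}=-\hat N^{(3)}\nab\xi-\hat N^{(4)}\frac{\nab T}{T},
\label{eq:def}
\end{equation}
with $\xi$ the electrochemical potential, and found for a clean fluid
\begin{equation}
\hat N^{(1)}=-\frac{c}{eB}\,n\,\hep,\qquad
\hat N^{(2)}=\hat N^{(3)}=-\frac{c}{eB}\,Ts\,\hep .
\label{eq:three}
\end{equation}
Here $n$ and $s$ are the number and entropy densities, and $\hep$ is the
antisymmetric tensor with $\epsilon_{xy}=1$. These relations have counterparts in
relativistic fluids~\cite{hkms}, and they underlie the use of thermoelectric
measurements to study the entropy of quantum Hall states~\cite{yang,sheng}.

The coefficient $\hat N^{(4)}$ was left undetermined. General correlation-function
formulae for it have since been given~\cite{qns,ks}, as have equilibrium formulae
for metals in a weak field~\cite{auerbach}. Its Hall part is quantized in gapped
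states at low temperature~\cite{kane,ks}. For a partly filled Landau level at
non-zero temperature, the closest work we know is that of Geracie and
Son~\cite{gs1,gs2}. They showed that hydrodynamics allows the Hall part to be an
arbitrary function of the thermodynamic variables. They evaluated it in the
high-temperature limit, where interactions drop out, and at half filling, where
particle-hole symmetry fixes it (see also Ref.~\onlinecite{wang}).

Here we show that in two regimes this function is fixed by the equation of state
of the interacting system. In Section~II we separate $\hat N^{(4)}$ into a
thermodynamic term and a remainder. In Section~III we prove that the remainder
vanishes to every order in the density. We also show that at any filling it is
smaller than the leading high-temperature term by three powers of $1/T$. In
Section~IV we obtain the interaction correction to the measured thermal Hall
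conductivity, and a sum rule which shows that the remainder is not identically
zero.

Several ingredients come from earlier work. It is well known that a few like
charges in a magnetic field remain bound together~\cite{ahs,laughlin}. The
restricted mobility of charge in a Landau level has been studied by Zerba
{\it et al.}~\cite{zerba}. Parabolic confinement is a familiar regulator for
virial expansions~\cite{comtet}. The strategy of writing a current as a time
derivative plus a term that is rarely active, and of stating the result at a large
finite time cutoff, is taken from the work of De Roeck and Huveneers on lattice
bosons~\cite{drh}. What we add is the thermodynamic formula for interacting
electrons, the estimate on clusters of any size that justifies it, and the sum
rule.

\section{GENERAL EXPRESSIONS FOR THE THERMAL RESPONSE}

\subsection{Model and Notation}

We set $\hbar$, $k_B$, and the magnetic length equal to one. Then $c/eB=1$, and
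the density of flux quanta is $n_0=1/2\pi$. The fugacity is $z=e^{\beta\mu}$.

Each electron has a guiding center $\R=(X,Y)$, with $[X,Y]=i$, and a finite number
of internal states. These label the Landau levels that are retained, together with
any spin or valley index. The Hamiltonian is
\begin{equation}
H=\sum_i\varepsilon_i+\sum_{i<j}u_{ij},
\end{equation}
where $\varepsilon_i$ acts only on the internal state. We make three assumptions.

1. {\it Translation invariance.} The operator $u_{ij}$ commutes with $\R_i+\R_j$.

2. {\it Rotation invariance.} Each term of $H$ commutes with $L=\sum_i l_i$, where
$l_i=\R_i^2/2+\sigma_i$ and $\sigma$ is a Hermitian matrix acting on the internal
states. By adding a constant we take $\sigma\geq0$.

3. {\it Short range.} With $\R_{ij}=\R_i-\R_j$, the operator
$(1+\R_{ij}^2)^p\,u_{ij}\,(1+\R_{ij}^2)^p$ is bounded for every $p$.

For a single spin-polarized level, this allows any pseudopotentials $V_l$ that
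decrease faster than every power of $l$. Neither their size nor their sign is
restricted.

Let $\psi^\dagger(\r)$ create the normalized guiding-center coherent state at
$\r$, and let $|\zeta\rangle=|\r_1,\dots,\r_k\rangle$ be a product of such states.
A $k$-body operator has the form
\begin{equation}
O=\frac1{k!}\int d\zeta\,d\zeta'\,\langle\zeta'|O|\zeta\rangle\,
\psi^\dagger(\r_1')\cdots\psi^\dagger(\r_k')\,\psi(\r_k)\cdots\psi(\r_1),
\label{eq:kbody}
\end{equation}
where $d\zeta=\prod_i d^2r_i/2\pi$ and sums over internal states are implied. If
$O$ is translation invariant, we define
\begin{equation}
|O|=\int' d\zeta\,d\zeta'\,[1+{\rm diam}(\zeta,\zeta')]^2\,
|\langle\zeta'|O|\zeta\rangle| .
\label{eq:norm}
\end{equation}
The prime means that one of the $2k$ points is held fixed, and ``diam'' is the
largest distance between them. A finite sum of such operators with finite norms
will be called {\it short-range}. Its density $O(\r)$ is defined by fixing the mean
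of the $2k$ points in Eq.~(\ref{eq:kbody}) at $\r$. In particular, this defines the
densities $n(\r)$ and $h(\r)$ of $N$ and $H$.

We write $\cL O=i[H,O]$. If $O$ is a $k$-body operator, $\cL O$ has $k$-body and
$(k+1)$-body parts. Their kernels are convolutions of that of $O$ with rapidly
decreasing functions, so their norms are at most $C|O|$. Throughout, $C$ denotes a
constant which may depend on $H$, on $k$, and on any exponents that appear.

The dipole moments of $n(\r)$ and $h(\r)$ are
\begin{equation}
\D^N=\sum_i\R_i,\qquad
\D=\sum_i\R_i\varepsilon_i+\sum_{i<j}\tfrac12(\R_i+\R_j)u_{ij}.
\end{equation}
The first is conserved, $\cL\D^N=0$. The second defines the energy current
$\J=\cL\D$. A translation changes $\D$ by a multiple of $H$, so $\J$ is translation
invariant. It is short-range and has only two-body and three-body parts.

Finally, we use the Kubo product and its value per unit area,
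\begin{equation}
(A;B)=T\int_0^\beta d\tau\,\langle A(-i\tau)B\rangle
-\langle A\rangle\langle B\rangle,\qquad
\lla O;O'\rra=\int d^2r\,\big(O(\r);O'(0)\big).
\end{equation}
On Hermitian operators both are real, symmetric, non-negative, and invariant under
time evolution. Thus $\cL$ is antisymmetric, and
$(\eta-\cL)^{-1}=\int_0^\infty dt\,e^{-\eta t}e^{\cL t}$ has norm at most $1/\eta$.
As in any use of the Kubo formula, we take the time evolution of the infinite
system as given. For its construction in Landau levels, and its locality at finite
times, see Ref.~\onlinecite{bdn}.

\subsection{Net Currents in a Confined Sample}

Magnetization currents integrate to zero over a finite sample~\cite{chr}. The
coefficients in Eq.~(\ref{eq:def}) can therefore be read off from the total
currents. We confine the electrons with a weak parabolic potential, and take
\begin{equation}
K=H+\Omega L-\mu N .
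\end{equation}
The local chemical potential is $\mu(\r)=\mu-\Omega r^2/2$, and the area of the
sample is of order $1/\Omega$. Because $L$ commutes with $H$, the only effect of
the confinement on the dynamics is a rigid rotation at frequency $\Omega$.

The total particle and heat currents are the time derivatives of $\D^N$ and of the
dipole moment of $K$,
\begin{equation}
\D^Q=\D-\mu\D^N+\W,\qquad \W=\tfrac12\Omega\sum_i\{\R_i,l_i\}.
\end{equation}
They are given exactly by
\begin{equation}
\dot\D^N=\Omega\,\hep\,\D^N,\qquad
\dot\D^Q=\J+\cL\W+\Omega\,\hep\,\D^Q .
\label{eq:motion}
\end{equation}

We impose small uniform gradients at $t=0$ through a density matrix proportional
to $\exp[-\beta(K-\D^N\cdot\nab\xi-\D^Q\cdot\nab T/T)]$. We then average the
currents over $t>0$ with weight $\eta e^{-\eta t}$. The rate $\eta$ is the usual
convergence factor, called $s$ by CHR, and is held fixed in the thermodynamic limit
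$\Omega\to0$. The heat current at time $t$ caused by $\nab T$ is
$\beta\big(D^Q_\gamma;\dot D^Q_\alpha(t)\big)\nabla_\gamma T/T$. An integration by
parts in time gives
\begin{equation}
\int d^2r\,N^{(4)}_{\alpha\gamma}\big(\mu(\r)\big)=
\beta\int_0^\infty dt\,e^{-\eta t}\big(\dot D^Q_\gamma;\dot D^Q_\alpha(t)\big)
-\beta\big(D^Q_\gamma;\dot D^Q_\alpha\big).
\label{eq:total}
\end{equation}
The other three coefficients follow on replacing one or both of the $\D^Q$ by
$\D^N$.

The first term in Eq.~(\ref{eq:total}) is the Kubo integral. The second equals
$-i\langle[D^Q_\gamma,D^Q_\alpha]\rangle$ and is antisymmetric. When evaluated with
the current operators of CHR, it is their magnetization subtraction.

\subsection{Limit of a Large Sample}

We now extract the terms of order $1/\Omega$ in Eq.~(\ref{eq:total}). We suppose
that the uniform system is isotropic, and has short-range static correlations, at
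all chemical potentials up to $\mu$. In the regimes of Section~III this follows
from the convergent expansion given there. No relaxation to local equilibrium is
assumed. We shall use the identity
\begin{equation}
\int d^2r\;\Omega y^2\,G'\big(\mu(\r)\big)=\int d^2r\;G\big(\mu(\r)\big)
=\frac{2\pi}{\Omega}\int_{-\infty}^\mu G(\mu')\,d\mu',
\label{eq:parts}
\end{equation}
valid for any $G$ that vanishes rapidly as $\mu\to-\infty$. Its last form shows
that a local coefficient can be recovered from its integral over the sample by
differentiation.

Consider first $\cL\W$. For a pair of electrons near $\r$, we expand $\W$ in powers
of $\R_i-\r$. By assumptions 1 and 2, the density of $\cL W_\alpha$ is
$\Omega r_\gamma\Theta_{\alpha\gamma}(\r)+O(\Omega)$, where
$\Theta_{\alpha\gamma}=\frac12\cL\sum_i\{R_{i\alpha},R_{i\gamma}\}$ is short-range.
The Kubo products of the three terms of $\dot\D^Q$ with themselves are therefore of
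order $1/\Omega$, $1$, and $1$. By the Schwarz inequality, only $\J$ contributes to
the Kubo integral. Since the rotation angle $\Omega t$ tends to zero, this integral
becomes the integral over the sample of
$\beta\lla J_\gamma;(\eta-\cL)^{-1}J_\alpha\rra$.

The equal-time term $\beta(D^Q_y;\dot D^Q_x)$ has three parts.

1. The rotation gives $\beta\Omega(D^Q_y;D^Q_y)$. The variance of $H-\mu N$ per
unit area is $T^3\partial s/\partial T$, so this part is
$\int d^2r\,\Omega y^2\,T^2\partial s/\partial T$. By Eq.~(\ref{eq:parts}), it
equals $\int d^2r\,T^2\Phi_{TT}$, where
\begin{equation}
\Phi(\mu,T)=\int_{-\infty}^\mu P(\mu',T)\,d\mu' .
\label{eq:Phi}
\end{equation}
Here $P$ is the thermodynamic pressure, and subscripts on $\Phi$ denote partial
derivatives.

2. The term $\cL\W$ gives, at order $1/\Omega$, the integral of
$\Omega y r_\gamma\,T\partial_T\langle\Theta_{x\gamma}(\r)\rangle$, with the average
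taken in the uniform system. This vanishes. The traceless part of $\Theta$ has zero
average by isotropy. Its trace is $-2\cL\sum_i\sigma_i$, which is the time
derivative of a short-range operator.

3. For the term $\J$, we define the moments of a short-range vector operator $\bO$
in the uniform system by
\begin{equation}
m_q[\bO]=\int d^2r\;y\,\big(q(\r);O_x(0)\big),\qquad q=n,\,h .
\end{equation}
If positions in $D^Q_y$ are measured from $\r$, we find to leading order
\begin{equation}
\big(D^Q_y;J_x(\r)\big)=m_h-\mu(\r)m_n-y\,\partial_\beta\langle J_x(\r)\rangle ,
\end{equation}
where the derivative is taken at fixed $\mu$ and $\Omega$. The average
$\langle J_x(\r)\rangle$ vanishes in the uniform system. To first order in gradients
it is $\beta m_n\partial_y\mu$, plus a term in $\partial_x\mu$ that drops out of the
angular integral. Hence $\int d^2r\,y\langle J_x(\r)\rangle=-\int d^2r\,G$, with
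$G=\int_0^z m_n\,dz'/z'$. Now
$\partial_\beta G|_\mu=\partial_\beta G|_z+\mu m_n$. The third part is therefore
$\int d^2r\,\Lambda[\J]$, where
\begin{equation}
\Lambda[\bO]=\beta\,m_h[\bO]+\beta\int_0^z\frac{dz'}{z'}\,
\left.\frac{\partial m_n[\bO]}{\partial\beta}\right|_{z'} .
\label{eq:Lambda}
\end{equation}

Collecting these results, we have
\begin{align}
\hat N^{(4)}&=\Gamma\,\hat 1-\left(T^2\Phi_{TT}+\Delta\right)\hep ,
\label{eq:split}\\
\Gamma&=\beta\lla J_x;(\eta-\cL)^{-1}J_x\rra ,
\label{eq:Gamma}\\
\Delta&=\Lambda[\J]-\beta\lla J_y;(\eta-\cL)^{-1}J_x\rra .
\label{eq:Delta}
\end{align}
For the other three coefficients only the rotation contributes, because
$\cL\D^N=0$. The relevant covariances are $T\partial n/\partial\mu$ and
$T^2\partial s/\partial\mu$, and Eq.~(\ref{eq:parts}) then reproduces
Eq.~(\ref{eq:three}).

We shall need one property of $\Lambda$. For every short-range vector operator,
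\begin{equation}
\Lambda[\cL\bO]=-\beta\lla J_y;O_x\rra .
\label{eq:ward}
\end{equation}
To see this, note first that $\Lambda$ is unchanged when a divergence
$\partial_\gamma\tau_\gamma$ is added to the density $O_x(\r)$. Indeed, $m_h$ changes
by $-\partial_\beta\langle\tau_y\rangle|_z$ and $m_n$ by
$z\partial_z\langle\tau_y\rangle$, and these changes cancel in
Eq.~(\ref{eq:Lambda}). The density of $\cL\bO$ differs from $\cL[\bO(\r)]$ by such a
divergence, since the two only assign different positions to the same terms. With
the second choice, we may move $\cL$ onto $\int d^2r\,y\,q(\r)$ with a change of
sign. This gives $m_n=0$ and $m_h=-\lla J_y;O_x\rra$, which proves
Eq.~(\ref{eq:ward}).

\section{THERMAL RESPONSE AT LOW DENSITY AND AT HIGH TEMPERATURE}

The central result of this paper is that the fourth coefficient is
\begin{equation}
\hat N^{(4)}=-\frac{c}{eB}\,T^2\int_{-\infty}^{\mu}
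\left.\frac{\partial s}{\partial T}\right|_{\mu'}d\mu'\;\hep ,
\label{eq:main}
\end{equation}
up to corrections $\Gamma$ and $\Delta$ which obey the following bounds for any
Hamiltonian satisfying assumptions 1--3.

{\it Low density.} For each $T>0$ there is a $z_0>0$ such that, for every $p$ and
every $\delta>0$,
\begin{equation}
\Gamma+|\Delta|\leq C\left(z^2\eta^{1-\delta}+z^p\eta^{-1-\delta}\right),
\qquad 0<z<z_0,\quad 0<\eta\leq1 .
\label{eq:dilute}
\end{equation}
The constant may depend on $T$, but not on $z$ or $\eta$.

{\it High temperature.} There is a $T_0$ such that, for each $z>0$,
\begin{equation}
\Gamma+|\Delta|\leq\frac{C}{\eta T},\qquad T>T_0,\quad 0<\eta\leq1 .
\label{eq:hot}
\end{equation}
The constant may depend on $z$, but not on $T$ or $\eta$.

To appreciate Eq.~(\ref{eq:dilute}), choose any exponents $p_2\geq p_1>0$. Throughout
the window $z^{p_2}\leq\eta\leq z^{p_1}$, the corrections are $O(z^{p_1+1})$. Since
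$n\propto z$ at low density, Eq.~(\ref{eq:main}) holds in this sense to all orders
in the density. As for Eq.~(\ref{eq:hot}), the right-hand side of
Eq.~(\ref{eq:main}) has an expansion at fixed $z$ with terms of order $T^2$, $T$,
$1$, and so on. The first three of these are therefore exact at every filling.

Equations (\ref{eq:three}) and (\ref{eq:main}) together say that the Hall
coefficients are $-c/eB$ times $\Phi_{\mu\mu}$, $T\Phi_{\mu T}$, and $T^2\Phi_{TT}$.

The physical reason is simple. An isolated cluster of electrons cannot move,
because $\D^N$ is conserved, and it cannot spread, because $L$ is conserved. Its
energy can only drift with it in the confining potential, and this drift gives the
term $T^2\Phi_{TT}$. In Sec.~A we make the confinement quantitative. In Sec.~B we
bound the equilibrium weight of large clusters. In Sec.~C we combine the two.

\subsection{Confinement of Finite Clusters}

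Fix $k\geq2$, and regard $k$ electrons as distinguishable. For a subset $S$ of them,
let $H^S$ and $\D^S$ contain only the terms that involve no other electrons, and
put $\D^S(t)=e^{iH^St}\D^Se^{-iH^St}$. The $k$-body part of
$\D(t)-\D=\int_0^t\J(t')\,dt'$ is
\begin{equation}
\A_k(t)=\sum_S(-1)^{k-|S|}\left[\D^S(t)-\D^S\right].
\label{eq:Ak}
\end{equation}
It is Hermitian and translation invariant. We shall prove that, for every $\delta>0$
and all $t\geq0$,
\begin{equation}
|\A_k(t)|\leq C(1+t)^\delta .
\label{eq:confine}
\end{equation}

Let $|\zeta\rangle$ be a product of coherent states whose centers have diameter $w$,
and place the origin at one of the centers. Every term of $\D^S$ is a bounded
operator times a guiding-center coordinate, and $L\geq\sum_i\R_i^2/2$. So for any
state $\phi$,
\begin{equation}
\|D^S_\alpha\phi\|^2\leq C\langle\phi|1+L|\phi\rangle
\leq C\,\|\phi\|\,\|(1+L)\phi\| .
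\label{eq:DL}
\end{equation}
Since $L$ is conserved and $\|(1+L)\zeta\|\leq C(1+w)^2$, we have at all times
\begin{equation}
\|\A_k(t)\zeta\|\leq C(1+w).
\label{eq:first}
\end{equation}
We next show that, for every $p$,
\begin{equation}
\|\A_k(t)\zeta\|\leq C(1+t)(1+w)^{-p}.
\label{eq:second}
\end{equation}
It is enough to consider large $w$. We call a quantity {\it negligible} if it obeys
a bound of this form for every $p$. The argument has four steps.

1. We divide the centers into well-separated groups. Given a length $d$, join two
centers when their distance is less than $d$. The connected groups have diameter
less than $kd$. Try the $k$ lengths $d_j=(w/k)(32k^2)^{-j}$, with $j=0,\dots,k-1$.
The partitions become finer as $j$ increases, and each has between $2$ and $k$
groups. Two consecutive partitions, $j$ and $j+1$, must therefore coincide. With
$a=kd_{j+1}$, we obtain at least two groups of diameter at most $a$, whose mutual
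distances are at least $32ka$. Moreover $w/C\leq a\leq w$.

2. Choose one center $\r_G$ in each group $G$, and define
\begin{equation}
Q=\sum_G\sum_{i\in G}\left[\tfrac12(\R_i-\r_G)^2+\sigma_i\right].
\end{equation}
Let $H_0^S$ and $\D_0^S$ be $H^S$ and $\D^S$ with the interactions between different
groups removed. By assumptions 1 and 2, every term of $H_0^S$ commutes with $Q$. Each
$\R_i$, and hence $\D_0^S$, changes $Q$ by at most one.

Let $\Pi$ and $\Pi'$ project onto $Q\leq q$ and $Q\leq q+1$, where $q=ka^2$. In the
state $\zeta$, the variable $Q$ is the sum of a bounded term and a Poisson variable
of mean at most $q/2$. Thus $\|(1-\Pi)\zeta\|$ is negligible. We also have
$\|\R_i\Pi\|\leq Cw$ and $\|(1+L)\Pi\|\leq Cw^2$.

3. If $i$ and $j$ belong to different groups $G$ and $G'$, then $\|u_{ij}\Pi'\|$ is
negligible. To show this, let $\rho$ be the component of
$\R_{ij}-(\r_G-\r_{G'})$ along $\r_G-\r_{G'}$. It is a linear combination of the
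ladder operators of two of the oscillators in $Q$, so
\begin{equation}
\|\rho^m\Pi'\|\leq[8(q+1+m)]^{m/2}.
\end{equation}
Take $m$ to be the integer part of $q-1$. The right-hand side is then at most
$(4\sqrt k\,a)^m$. For a normalized state in the range of $\Pi'$, the component with
$|\rho|>16ka$ therefore has norm at most $4^{-m}$. On the remaining component, the
projection of $\R_{ij}$ on $\r_G-\r_{G'}$ is at least $16ka$, and $u_{ij}$ is
negligible by assumption~3.

Since $H_0^S$ commutes with $\Pi'$, Duhamel's formula now shows that
\begin{equation}
\left\|\left(e^{\pm iH^St}-e^{\pm iH_0^St}\right)\Pi'\right\|
\leq t\,\|(H^S-H_0^S)\Pi'\|
\label{eq:duhamel}
\end{equation}
is negligible.

4. We make three successive replacements:
\begin{equation}
\D^S(t)\zeta\;\to\;e^{iH^St}\D^Se^{-iH_0^St}\Pi\zeta
\;\to\;e^{iH^St}\D_0^Se^{-iH_0^St}\Pi\zeta
\;\to\;e^{iH_0^St}\D_0^Se^{-iH_0^St}\Pi\zeta .
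\end{equation}
For the first, $\phi=e^{-iH^St}\zeta-e^{-iH_0^St}\Pi\zeta$ has negligible norm. Both
evolutions conserve $L$, so $\|(1+L)\phi\|\leq Cw^2$. The error is then negligible by
Eq.~(\ref{eq:DL}). For the second, the error is a sum of terms each bounded by
$\|u_{ij}\Pi'\|\,\|(\R_i+\R_j)\Pi\|$, with $i$ and $j$ in different groups. For the
third, we apply Eq.~(\ref{eq:duhamel}) to a vector in the range of $\Pi'$ whose norm
is at most $Cw$.

The last expression equals $\sum_G\D^{S\cap G}(t)\Pi\zeta$. The term belonging to $G$
does not depend on which electrons outside $G$ are in $S$, and there is at least one
electron outside $G$. Its alternating sum over $S$ is therefore zero. Applying this
at times $t$ and $0$ proves Eq.~(\ref{eq:second}).

We now multiply the power $1-\delta$ of Eq.~(\ref{eq:first}) by the power $\delta$ of
Eq.~(\ref{eq:second}), with $0<\delta<1$. Because $p$ is arbitrary, we find
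\begin{equation}
\|\A_k(t)\zeta\|\leq C(1+t)^\delta(1+w)^{-p}
\end{equation}
for every $\delta>0$ and every $p$. A product of coherent states factorizes into a
center-of-mass state and a relative state, and $\A_k$ acts only on the latter and
on the internal labels. Hence
\begin{equation}
|\langle\zeta'|\A_k|\zeta\rangle|\leq e^{-k|\bar\r-\bar\r'|^2/4}
\min\left(\|\A_k\zeta\|,\|\A_k\zeta'\|\right),
\end{equation}
where $\bar\r$ and $\bar\r'$ are the mean positions. Inserting this in
Eq.~(\ref{eq:norm}), with $p$ large, gives Eq.~(\ref{eq:confine}). No assumption has
been made about resonances between the energy levels of different clusters.

\subsection{Static Correlations}

For each $T$ there is a $z_0>0$ such that every short-range $k$-body vector operator
satisfies
\begin{equation}
\lla O_\alpha;O_\alpha\rra\leq Cz^k|\bO|^2,\qquad
\big|\Lambda[\bO]\big|\leq Cz^k|\bO|,\qquad 0<z<z_0 .
\label{eq:static}
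\end{equation}
We obtain this from two standard results of fermionic perturbation theory.

The first is the tree expansion~\cite{sw}. It writes the connected average of $m$
vertices as a sum over spanning trees. Each tree carries the product of the
propagators on its lines, times an average of determinants of the remaining
propagators. In these determinants the entries are multiplied by scalar products of
unit vectors.

The second is Theorem~1.3 of Pedra and Salmhofer~\cite{ps}. Suppose the propagator is
a finite sum of terms, the $j$th being a step function of the time ordering times a
scalar product of vectors of length at most $\gamma_j$. Then each such determinant of
size $M$ is bounded by $(\sum_j\gamma_j)^{2M}$.

The quantities $\lla O_\alpha;O_\alpha\rra$, $m_h$, and $\partial_\beta m_n$ are
spatial integrals of connected averages of two or three operators, with weight at
most $1+r$. We expand them in powers of $H$. Up to a sign convention, the propagator
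is $\langle\r|\r'\rangle g(\tau-\tau')$, where
\begin{equation}
g(\tau)=\frac{e^{-\lambda\tau}}{1+z}\,\big[\theta(\tau>0)-z\,\theta(\tau\leq0)\big].
\end{equation}
We may choose $\lambda\geq0$ freely. The factor $e^{-\lambda\tau}$ cancels from every
diagram, because each vertex conserves particle number.

Let $z$ be complex, with $|z|\leq z_0=\frac12e^{-\beta\lambda}$. Then
$\int_{-\beta}^\beta|g|\,d\tau\leq3/\lambda$. Apart from the step functions and the
factor $1/(1+z)$, the two terms of $g$ are $e^{-\lambda|\tau-\tau'|}$ and
$-ze^{\beta\lambda}e^{-\lambda|\tau+\beta-\tau'|}$. The function
$e^{-\lambda|\tau-\tau'|}$ is positive definite, so it is a scalar product of unit
vectors. The determinant bound thus holds with $\sum_j\gamma_j\leq\sqrt2+1$.

With $m$ vertices from $H$, the number of trees, including the choice of legs, is at
most $C^mm!$. The factorial cancels the $1/m!$ of the expansion. Integration over the
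positions and times in a tree gives a factor $C/\lambda$ for each line and the norm
(\ref{eq:norm}) for each vertex. The weight $1+r$ is at most the sum of the
corresponding weights along the tree, and costs a factor of order $m$.

The term of order $m$ is therefore bounded by $C(m+1)(C_0|H|/\lambda)^m$ times the
norms of the external operators, where $C_0$ does not depend on those operators. For
$\lambda>2C_0|H|$ the series converges uniformly in the size of the system. Its sum
is analytic and bounded in $|z|<z_0$.

A $k$-body operator annihilates all states with fewer than $k$ electrons. Any
connected average containing it therefore vanishes at least as $z^k$. Schwarz's lemma
then supplies a factor $(|z|/z_0)^k$ in each bound, and Eq.~(\ref{eq:static})
follows.

At high temperature we take $\lambda=0$ instead. For all real $z>0$, and for complex
$|z|\leq1/2$, we then have $|g|\leq2$ and the same determinant bound. The expansion
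parameter is now $\beta|H|$. So for $T>T_0$ the quantities $\lla J_x;J_x\rra$,
$m_h[\J]$, and $\partial_\beta m_n[\J]$ are bounded uniformly in $T$ and $z$, and are
uniformly $O(z^2)$ at small $z$. At fixed $z$, this gives
\begin{equation}
\lla J_x;J_x\rra\leq C,\qquad \big|\Lambda[\J]\big|\leq C\beta .
\label{eq:statichot}
\end{equation}

\subsection{Bounds on the Transport Coefficients}

Equation~(\ref{eq:hot}) follows at once from Eqs.~(\ref{eq:Gamma}),
(\ref{eq:Delta}), and (\ref{eq:statichot}), because $(\eta-\cL)^{-1}$ has norm at
most $1/\eta$.

To prove Eq.~(\ref{eq:dilute}), fix $k\geq3$ and define
\begin{equation}
\A=\sum_{j=2}^k\eta\int_0^\infty dt\,e^{-\eta t}\A_j(t),\qquad
\Z=(\eta-\cL)\A-\J .
\label{eq:AZ}
\end{equation}
By Eq.~(\ref{eq:confine}), $\A$ is short-range, with $|\A|\leq C\eta^{-\delta}$. On
states with at most $k$ electrons, $\A$ coincides with
$\int_0^\infty e^{-\eta t}\J(t)\,dt$, so $\Z$ vanishes on these states. Thus $\Z$ is
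just the $(k+1)$-body part of $-\cL\A$, and $|\Z|\leq C\eta^{-\delta}$.

Equation~(\ref{eq:AZ}) is an identity between short-range operators, and it holds at
any density. It gives
\begin{equation}
(\eta-\cL)^{-1}\J=\A-(\eta-\cL)^{-1}\Z .
\label{eq:resolvent}
\end{equation}
Together with Eq.~(\ref{eq:ward}), it also gives
\begin{equation}
\Lambda[\J]=\eta\Lambda[\A]+\beta\lla J_y;A_x\rra-\Lambda[\Z].
\end{equation}
When both are substituted in Eq.~(\ref{eq:Delta}), the term $\beta\lla J_y;A_x\rra$
cancels between the static part and the Kubo integral. What remains is
\begin{equation}
\Delta=\eta\Lambda[\A]-\Lambda[\Z]+\beta\lla J_y;(\eta-\cL)^{-1}Z_x\rra .
\end{equation}
We apply Eq.~(\ref{eq:static}) to each term, using the Schwarz inequality for the
last:
\begin{equation}
|\Delta|\leq C\left(z^2\eta^{1-\delta}+z^{k+1}\eta^{-\delta}
+z^{(k+3)/2}\eta^{-1-\delta}\right).
\end{equation}

For the longitudinal part, put $F=(\eta-\cL)^{-1}J_x$. Since $\cL$ is antisymmetric,
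$\Gamma=\beta\eta\lla F;F\rra$. Equations~(\ref{eq:resolvent}) and (\ref{eq:static})
then give
\begin{equation}
0\leq\Gamma\leq2\beta\eta\lla A_x;A_x\rra+\frac{2\beta}{\eta}\lla Z_x;Z_x\rra
\leq C\left(z^2\eta^{1-2\delta}+z^{k+1}\eta^{-1-2\delta}\right).
\end{equation}
Since $k$ and $\delta$ are arbitrary, Eq.~(\ref{eq:dilute}) follows.

\section{THERMAL HALL MEASUREMENTS}

\subsection{Open-Circuit Conductivity}

Thermal conductivities are normally measured with no particle current, so that
$n\nab\xi=-s\nab T$. Equations~(\ref{eq:def}), (\ref{eq:three}), and (\ref{eq:main})
then give $\J^Q_{\rm tr}=\kappa_H\hep\nab T$, with
\begin{equation}
\kappa_H=\frac{cT}{eB}\left[\int_{-\infty}^\mu\frac{\partial s}{\partial T}\,d\mu'
-\frac{s^2}{n}\right].
\label{eq:kappa}
\end{equation}
The correction to this is $\Delta/T$, and the longitudinal conductivity is
$\Gamma/T$. The bracket equals $\Phi_{TT}-\Phi_{\mu T}^2/\Phi_{\mu\mu}$. It is
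non-negative, because $\Phi$ inherits the convexity of $P$. For non-interacting
electrons in one Landau level, Eq.~(\ref{eq:main}) reduces to the high-temperature
result of Ref.~\onlinecite{gs1}, whose coefficient $c_{\rm RL}$ is
$\Phi_{TT}+\mu s/T$ in our units.

Each equilibrium virial coefficient now yields a transport coefficient. Consider one
spin-polarized level, with $\varepsilon=0$. Its pressure has the
expansion~\cite{tev}
\begin{equation}
P=n_0T\left(z+b_2z^2+\cdots\right),\qquad
b_2=-\tfrac12+2\sum_{l\ {\rm odd}}\left(e^{-x_l}-1\right),
\end{equation}
where $x_l=V_l/T$. Then $\Phi=n_0T^2(z+b_2z^2/2+\cdots)$, and the filling fraction is
$\nu=z+2b_2z^2+\cdots$. The bracket in Eq.~(\ref{eq:kappa}) is
$n_0[z+(b_2+T^2b_2''/2)z^2+\cdots]$, where primes denote $d/dT$. Eliminating $z$ and
restoring units, we find
\begin{equation}
\kappa_H=\frac{k_B^2T}{2\pi\hbar}\left\{\nu+\nu^2\left[\frac12
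+\sum_{l\ {\rm odd}}\Big(2+(x_l^2-2x_l-2)e^{-x_l}\Big)\right]+O(\nu^3)\right\}.
\label{eq:virial}
\end{equation}
For a repulsion in the channel $l=1$ alone, the coefficient of $\nu^2$ tends to $1/2$
for $T\gg V_1$ and to $5/2$ for $T\ll V_1$. Interactions thus affect the Hall
conductivity already at order $\nu^2$, although the longitudinal conductivity has no
term of any order in $\nu$.

\subsection{Sum Rule for a Complete Landau Level}

One may ask whether Eq.~(\ref{eq:main}) is exact at all fillings. We show that it is
not, again for one spin-polarized level. Here we use one further known result. The
thermal Hall conductance of a filled level is $\pi T/6$ whatever the
interaction~\cite{kane}, because the equilibrium energy current along its edge does
not change when the interaction is varied~\cite{ksbloch}. In the one-level model
there are no bulk excitations as $\mu\to\infty$, so this holds at every temperature.
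Equation~(\ref{eq:split}) then gives
\begin{equation}
\Delta(\nu=1)=\frac{\pi T^2}{6}
-T^2\int_{-\infty}^{\infty}\frac{\partial s}{\partial T}\,d\mu .
\label{eq:sum}
\end{equation}

We evaluate this at high temperature. Let $E_j=2\sum_{l\ {\rm odd}}V_l^j$, so that
$E_1$ is the energy per electron of the filled level. Replacing $H$ by $H-E_1N$ only
shifts $\mu$, and leaves Eq.~(\ref{eq:sum}) unchanged. We then have
\begin{equation}
P=n_0T\Big[\ln(1+z)+\sum_{j\geq1}\frac{(-\beta)^j}{j!}\chi_j\Big],
\end{equation}
where $\chi_j$ is the $j$th cumulant of $H-E_1N$, per flux quantum, in the
non-interacting state with occupation $\nu_0=z/(1+z)$. These cumulants vanish at
$\nu_0=0$ and $1$. With $I_j=\int\chi_j\,d\ln z$, we have for $\mu\to\infty$
\begin{equation}
\Phi=n_0\left[\frac{\mu^2}{2}+\frac{\pi^2T^2}{6}-TI_1+\frac{I_2}{2}
-\frac{I_3}{6T}+\cdots\right].
\end{equation}
The terms $I_1$ and $I_2$ do not contribute to $\Phi_{TT}$, in agreement with
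Eq.~(\ref{eq:hot}). The next term gives $\Delta(1)=n_0I_3/3T+O(T^{-2})$.

To find $\chi_3$, we normal-order $H-E_1N$ with respect to the non-interacting state.
This leaves a constant, a one-body term $(2\nu_0-1)E_1N$, and a two-body term. With
$v=\nu_0(1-\nu_0)$, Wick's theorem gives
\begin{equation}
\chi_3=E_3v^2(1-2v)+E_{\rm r}v^3-6E_1E_2v^2(1-4v)
+E_1^3\left[6v^2(1-4v)-v(1-4v)^2\right].
\end{equation}
The first term comes from the particle and hole ladders, and the last two contain the
one-body term. The second is the particle-hole ring,
\begin{equation}
E_{\rm r}=\int\frac{d^2q}{2\pi}\,
\Big[4\sum_{l\ {\rm odd}}V_l\,L_l(q^2)\,e^{-q^2/2}\Big]^3 ,
\end{equation}
where $L_l$ is a Laguerre polynomial and the bracket is the antisymmetrized
interaction at momentum $q$. Since $d\ln z=d\nu_0/v$, and the integrals of $v$ and
$v^2$ over $\nu_0$ are $1/6$ and $1/30$, we obtain
\begin{equation}
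I_3=\frac{E_3}{10}+\frac{E_{\rm r}}{30}-\frac{E_1E_2}{5}.
\end{equation}
If only $V_1$ is non-zero, then $E_j=2V_1^j$ and $E_{\rm r}=-64V_1^3/27$. Hence
$I_3=-55V_1^3/81$, and
\begin{equation}
\Delta(\nu=1)=-\frac{55}{243}\,\frac{V_1^3}{2\pi T}+O(T^{-2}).
\label{eq:anomaly}
\end{equation}
Equation~(\ref{eq:main}) therefore cannot hold at all fillings to order $1/T$.

Particle-hole symmetry requires the values of $-N^{(4)}_{xy}$ at $\nu$ and $1-\nu$ to
add up to $\pi T^2/6$~\cite{gs1}. It also leaves $s$ unchanged. Our low-density
result then implies that near the integer state
\begin{equation}
-N^{(4)}_{xy}=\frac{\pi T^2}{6}
-T^2\int_\mu^\infty\frac{\partial s}{\partial T}\,d\mu'
\end{equation}
to all orders in $1-\nu$, in the sense of Eq.~(\ref{eq:dilute}). So $\Delta$ is flat
to all orders at both ends of the Landau level, and Eq.~(\ref{eq:sum}) fixes its
total change between them.

\section{Conclusions}

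We have found an equilibrium formula, Eq.~(\ref{eq:main}), for the thermoelectric
coefficient that Cooper, Halperin, and Ruzin left open. For short-range interactions
of any strength it holds to all orders in the density. At every filling it gives the
first three orders of the high-temperature expansion. To this accuracy, the complete
thermoelectric response of the clean system is given by the second derivatives of
$\Phi=\int P\,d\mu$. The sum rule (\ref{eq:sum}) shows that the formula is not exact
in general.

The limits of the result should be kept in view. The bound (\ref{eq:dilute}) covers
times as long as any fixed power of $1/z$. It does not control the limit $\eta\to0$
at fixed $z$, where we expect rare large clusters to conduct some heat. The bound
(\ref{eq:hot}) likewise requires $\eta>0$. The fugacity $z_0$ that we obtain is
exponentially small when $T$ is far below the interaction energy, so fractional
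quantum Hall states are not covered. Disorder and unscreened Coulomb forces are also
outside our assumptions.

\end{document}
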